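# q-Gamma weights on the unit circle: all disc-valued solutions of the q-Painlevé–Garnier recursion, and a uniform continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane showed that the Verblunsky coefficients of a q-Gamma quotient weight satisfy a discrete Painlevé equation, and he took a formal limit q → 1 of that equation. We treat products of any number of q-Gamma quotients. We find all solutions of the recursion that satisfy the natural initial condition and stay in the unit disc, and we obtain a sharp criterion for uniqueness. We then prove the continuum limit, with error O(n⁻²) uniformly in q near 1. The limit solves an isomonodromic system, which is Painlevé VI for one factor. It is the potential of a Dirac system whose scattering function is the corresponding product of Gamma quotients. We also compute the connection constant of its tau function.

## 1. Introduction

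### 1.1 Setting

Fix $N\ge1$ and complex numbers $a_1,\dots,a_N,b_1,\dots,b_N$ with positive real parts. No genericity is assumed. Put $q=e^{-\varepsilon}\in(0,1)$, $s=\sum_j(b_j-a_j)$, $\sigma=\Re s$, and
$$P(z)=\prod_j(1-q^{a_j}z),\qquad Q(z)=\prod_j(1-q^{b_j}z),$$
$$D(z)=\prod_{k\ge0}\frac{P(q^kz)}{Q(q^kz)},\qquad \gamma(\lambda)=\prod_j\frac{\Gamma(b_j+\lambda)}{\Gamma(a_j+\lambda)}.$$
Write $f^\#(z)=\overline{f(1/\bar z)}$ and $f^\dagger(z)=f^\#(qz)$. On matrices, $\dagger$ includes transposition. The weight is $w=DD^\#$. It satisfies
$$W(z)\,w(qz)=V(z)\,w(z),\qquad V=QP^\dagger,\quad W=PQ^\dagger=V^\dagger .$$
For $N=1$ it is the weight of [B], whose parameters are our $q^{a_1},q^{b_1}$.

For a positive measure $\mu$ of infinite support on the unit circle $\mathbb T$, let $\phi_n$ be the monic orthogonal polynomials. Put $\phi_n^*=z^n\phi_n^\#$, $\alpha_n=\phi_n(0)$ and $h_n=\int|\phi_n|^2d\mu$. Then $h_{n+1}=(1-|\alpha_{n+1}|^2)h_n$, and $T_n=h_0\cdots h_{n-1}$ is the $n\times n$ Toeplitz determinant of $\mu$. With $\Phi_n=(\phi_n,\phi_n^*)^T$ and $e_\pm=(1,\pm1)^T$,
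$$\Phi_0=e_+,\qquad \Phi_{n+1}=B_n\Phi_n,\qquad B_n(z)=\begin{pmatrix}z&\alpha_{n+1}\\ z\bar\alpha_{n+1}&1\end{pmatrix}.$$
By Verblunsky's theorem, $\mu\mapsto(\alpha_n)_{n\ge1}$ is a bijection from such probability measures onto sequences in the open unit disc $\mathbb D$. See [Si] for these facts.

### 1.2 Previous results

**The recursion.** Biane [B] derived a Lax pair from the q-difference equation for $w$; see also [IW]. For $N=1$ he identified it as a discrete Painlevé equation on an $A_3^{(1)}$ surface. Higher-degree deformations of this kind are the q-Garnier systems [Sa, OR]. A Fredholm determinant for the q-Painlevé VI tau function is given in [DR].

**Uniqueness.** For discrete Painlevé II, the Verblunsky sequence is the only solution with the natural initial value that stays in $(-1,1)$ [VA]. Related questions for q-Freud weights on the line are studied in [La, JL]. I know of no such result for Biane's equation.

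**The limit q → 1.** The limit in [B, §6] is a formal limit of the equation, and convergence of the solution is not proved there. Its motivation is Burnol's problem of realising a Gamma quotient as a scattering function. As reported in [B], Burnol solved that problem for one quotient with real parameters. The paper [Bu] obtains Painlevé VI when $b_1-a_1$ is a positive integer.

The closest uniform asymptotic theorem is due to Claeys, Its and Krasovsky [CIK]. It concerns a different symbol, essentially $|(1-qz)^s|^2$ with $\Re s>-\frac12$, and leads to Painlevé V.

Painlevé VI also governs the hypergeometric-kernel determinant [BD] and certain Wiener–Hopf determinants [DC]. The connection constant of the former was conjectured in [Li]. The generic Painlevé VI connection constant was proved in [ILP].

### 1.3 Results

Let $\Sigma=\operatorname{diag}(1,-1)$, and let $V_0,W_0$ be the coefficients of $z^{-N}$ in $V,W$. Let $\mathcal X_n$ be the set of $2\times2$ matrices $A(z)=\sum_{|k|\le N}A^{(k)}z^k$ such that
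$$A^\dagger=\Sigma A\Sigma,\qquad \det A=q^nVW,\qquad A^{(-N)}=\begin{pmatrix}q^nW_0&*\\0&V_0\end{pmatrix}.$$
Call a sequence $(\alpha_n)_{n\geq1}$ in $\mathbb D$ a *solution* if there are $A_n\in\mathcal X_n$, $n\ge0$, with
$$A_{n+1}(z)B_n(z)=B_n(qz)A_n(z),\qquad A_0e_+=Ve_+ .\tag{1}$$
The second condition corresponds to $\Phi_0=e_+$. The $(2,1)$ entry of the first gives
$$V_0\,(1-q^{n+1+\bar s})\,\bar\alpha_{n+1}=(A_n^{(1-N)})_{21}.$$
So, unless $q^{n+1+s}=1$, equation (1) is an explicit rational recursion $A_n\mapsto A_{n+1}$. For $N=1$ it is Biane's equation, after multiplying $A_n$ by a constant times $z$.

**Theorem 1 (all solutions).** *Let $0<q<1$. A sequence in $\mathbb D$ is a solution of (1) if and only if it is the Verblunsky sequence of a measure*
$$\mu=E\,w\,\frac{d\theta}{2\pi}+\sum_{j:\ \Re a_j=1}m_j\,\delta_{q^{\bar a_j-1}},\qquad m_j\ge0,\tag{2}$$
*where $E\not\equiv0$ is a meromorphic function on $\mathbb C^*/q^{\mathbb Z}$ that is nonnegative on $\mathbb T$ and has polar divisor at most*
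$$\sum_{j:\ \Re a_j<1}\big([q^{-a_j}]+[q^{\bar a_j}]\big).$$
*The probability measures of this form make up a convex set of dimension $\max(2N_<-1,0)+N_=$. Here $N_<=\#\{j:\Re a_j<1\}$, and $N_=$ is the number of distinct atoms allowed in (2).*

*In particular, the Verblunsky sequence of $w$ is always a solution. It is the only one if and only if $\Re a_j>1$ for every $j$.*

That $w$ gives a solution is Biane's argument. The converse and the threshold are new, also for $N=1$.

In the next three theorems $\mu=w\,d\theta/2\pi$ and $T_\infty=\lim_nT_n$.

**Theorem 2 (uniform continuum limit).** *There are constants $\varepsilon_0,n_0,\kappa,C>0$ and a continuous function $u:(0,\infty)\to\mathbb C$, depending only on the $a_j,b_j$, such that $|u(x)|\le Ce^{-\kappa x}/x$ and the following holds. Put*
$$\tau(x)=\exp\Big(-\int_x^\infty(x'-x)\,|u(x')|^2dx'\Big).$$
*Then for all $0<\varepsilon\le\varepsilon_0$ and all $n\ge n_0$,*
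$$\big|\alpha_n-\varepsilon^{1+s-\bar s}u(n\varepsilon)\big|\le\frac C{n^2},\qquad \Big|\log\frac{T_n}{T_\infty}-\log\tau(n\varepsilon)\Big|\le\frac Cn .\tag{3}$$

No relation between $n$ and $\varepsilon$ is required. There is no restriction on $\sigma$, although for $\sigma\le-\frac12$ the limiting weight $|(1-z)^s|^2$ is not integrable.

Both error orders are attained. For $N=1$, $a_1=a>0$ and $b_1=a+1$, one has $w=|1-q^az|^2$ and
$$\alpha_n=\frac{\sinh a\varepsilon}{\sinh a(n+1)\varepsilon},\quad \frac{T_n}{T_\infty}=1-q^{2a(n+1)},\quad u=\frac a{\sinh ax},\quad \tau=1-e^{-2ax}.$$

To describe $u$ in general, put $y=e^{-x}$ and
$$\mathcal U(x,\lambda)=\begin{pmatrix}-\lambda&u(x)\\ \bar u(x)&0\end{pmatrix},\qquad p_a(\lambda)=\prod_j(\lambda+a_j-\tfrac12)(\lambda-\bar a_j+\tfrac12),$$
and define $p_b$ in the same way.

**Theorem 3 (the limit).**

*(a) The rescaled Lax matrices $A_n$ converge to a matrix $L(x,\lambda)$, polynomial in $\lambda$, with $\det L=y\,p_ap_b$ and*
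$$L=\begin{pmatrix}y\,p_b&0\\0&p_a\end{pmatrix}+(1-y)\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}\lambda^{2N-1}+O(\lambda^{2N-2}),\tag{4}$$
$$\partial_xL=\mathcal U(x,\lambda+\tfrac12)\,L-L\,\mathcal U(x,\lambda-\tfrac12).\tag{5}$$
*This is a closed differential system for the coefficients of $L$, and $u$ is real analytic on $(0,\infty)$.*

*(b) The limit $\Phi(x,\lambda)=\lim_{n\to\infty}\operatorname{diag}(\varepsilon^{\bar s},\varepsilon^s)\Phi_n(q^\lambda)$, with $\varepsilon=x/n$, exists and is entire in $\lambda$. It solves the Dirac system $\partial_x\Phi=\mathcal U\Phi$. For real $k\ne0$,*
$$\Phi(x,ik)=\big(e^{-ikx}/\overline{\gamma(ik)},\ 1/\gamma(ik)\big)^T+O(1/x)\qquad(x\to\infty).$$
*So its scattering function is $\gamma(ik)/\overline{\gamma(ik)}$. If $\sigma>-\frac12$, then $\Phi(\cdot,\lambda)$ is square integrable at $0$ and satisfies the boundary condition $\lim_{x\to0}\det(\Phi(x,\lambda),\Phi(x,0))=0$.*

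*(c) Let $N=1$, $\zeta=y(y-1)\partial_y\log\tau$, $X=\zeta_y$ and $Y=\zeta-y\zeta_y$. Then*
$$\big(y(1-y)\zeta_{yy}\big)^2=\theta_0^2X^2+\theta_\infty^2Y^2+(\theta_0^2+\theta_\infty^2-\theta_1^2)XY-4XY(X+Y),\tag{6}$$
*where $\theta_0=2\Re a_1-1$, $\theta_1=2i\Im s$ and $\theta_\infty=2\Re b_1-1$.*

Equation (6) is the sigma form of Painlevé VI with $\theta_t=0$, as written in [Li, §5.2].

Let $m$ be the least nonnegative integer with $\sigma+m>-\frac12$. Put $\rho=s+m$ and
$$\mathcal H_m(x)=\det\Big(\frac1{2\pi}\int_{-1/x}^{1/x}k^{j+l}|\gamma(ik)|^2dk\Big)_{0\le j,l<m},\qquad \mathcal H_0=1 .$$
As $x\to0$, $\mathcal H_m(x)$ has a finite positive limit unless $\sigma\in\{-\frac12,-\frac32,\dots\}$. In those cases it is asymptotic to a positive multiple of $\log(1/x)$.

**Theorem 4 (connection constant).** *With $G$ the Barnes function, as $x\to0$,*
$$\tau(x)\sim \mathcal H_m(x)\,x^{|\rho|^2}\,\frac{|G(1+\rho)|^2}{G(1+2\Re\rho)}\prod_{j,l=1}^N\frac{G(a_j+\bar a_l)\,G(b_j+\bar b_l)}{G(a_j+\bar b_l)\,G(b_j+\bar a_l)} .$$

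To my knowledge, Theorem 2 and the convergence statements in Theorem 3 are new for every $N$. For $N=1$, the appearance of Painlevé VI and of a Barnes constant is anticipated by the work cited above. Theorems 3(a), 3(b) and 4 cover every $N$ and all parameters.

**Method.** The passage from a disc-valued solution to a measure follows the idea of [VA]. For Theorem 2 we use the Jost functions of [GC], a lens decomposition as in [DZ], and a $\bar\partial$ cut-off as in [MM]. We do not construct a model Riemann–Hilbert problem. Instead, the extremal property of orthogonal polynomials gives bounds uniform in $\varepsilon$, and these let us compare two discrete problems with the same value of $n\varepsilon$ directly.

## 2. Proof of Theorem 1

For a measure $\mu$ let $c_k=\int\xi^{-k}d\mu(\xi)$. Consider the formal series $\hat\mu(z)=\sum_{k\in\mathbb Z}c_kz^k$ and the Carathéodory function $F=1+\frac2{c_0}\sum_{k\ge1}c_kz^k$. Thus $\hat\mu=\frac{c_0}2(F+F^\#)$.

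By orthogonality, $\hat\mu\phi_n$ has no exponents in $[0,n-1]$, and $\hat\mu\phi_n^*$ has none in $[1,n]$. Write $\hat\mu\Phi_n=\Xi_n^++\Xi_n^-$, where $\Xi_n^+$ collects the exponents $\ge n$ of the first component and the exponents $\ge n+1$ of the second. Then
$$\Xi_n^+=z^n\big((h_n,0)^T+O(z)\big),\quad \Xi_n^-=(0,h_n)^T+O(1/z),\quad \Xi_0^+=\tfrac{c_0}2(e_-+Fe_+).\tag{7}$$
Also $\Xi^\pm_{n+1}=B_n\Xi_n^\pm$, because $B_n\Xi_n^+$ has only exponents $\ge n+1$ and $B_n\Xi_n^-$ has only exponents $\le0$.

**Step 1.** *The Verblunsky sequence of $\mu$ is a solution if and only if, as formal series,*
$$W(z)\hat\mu(qz)=V(z)\hat\mu(z).\tag{8}$$

Work in the basis $e_\pm$, whose two vectors $\Sigma$ interchanges. A matrix with $A_0e_+=Ve_+$ lies in $\mathcal X_0$ exactly when $A_0e_-=We_-+Ue_+$, where $U=U^\dagger$ is a Laurent polynomial with exponents in $[-N,N]$ whose $z^{-N}$ coefficient is $W_0-V_0$.

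For such an $A_0$, define $A_n$ by (1). By induction on $n$,
$$A_n\Phi_n=V\Phi_n(qz),\qquad A_n\Xi_n^+=W\,\Xi_n^+(qz)+\tfrac{c_0}2\big(VF+U-WF(qz)\big)\Phi_n(qz).\tag{9}$$

Suppose that $A_n\in\mathcal X_n$ for all $n$. By (7), the last term of (9) is $O(z^{n-N})$ for every $n$. Since $\phi_n^*(0)=1$, this gives the first of the identities
$$U=WF(qz)-VF,\qquad U=VF^\#-WF^\#(qz).\tag{10}$$
The second follows by applying $\dagger$. Subtracting them gives (8).

Conversely, assume (8). Then the two right-hand sides in (10) agree. The first has exponents $\ge-N$ and the second has exponents $\le N$, so they define a $U$ of the required kind. The resulting $A_n$ are Laurent polynomials with determinant $q^nVW$. They satisfy $A_n^\dagger=\Sigma A_n\Sigma$, because
$$B_n^\dagger(z)=(1-|\alpha_{n+1}|^2)\,\Sigma B_n(qz)^{-1}\Sigma.$$
With $Y_n=(z^{-n}\Xi_n^+,\Phi_n)$, equation (9) reads
$$A_n(z)=Y_n(qz)\operatorname{diag}(q^nW,V)\,Y_n(z)^{-1},\qquad Y_n(0)=\begin{pmatrix}h_n&\alpha_n\\0&1\end{pmatrix}.\tag{11}$$
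So $A_n$ has no exponent below $-N$, and $A_n^{(-N)}$ has the required form. By symmetry $A_n$ has no exponent above $N$. Hence $A_n\in\mathcal X_n$.

**Step 2.** *We solve (8).*

If (8) holds, then (10) continues $F$ meromorphically to $\mathbb C$. Its poles on $\mathbb T$ are zeros of $V$, so they are among the points $q^{\bar a_j-1}$ with $\Re a_j=1$. By the Herglotz representation, $\mu$ is the sum of atoms at these points and a density $\tilde w=\frac{c_0}2(F+F^\#)$.

The function $\tilde w$ is meromorphic on $\mathbb C^*$. It is integrable on $\mathbb T$, so it has no pole there. By (10), $E=\tilde w/w$ satisfies $E(qz)=E(z)$. Since $\mu$ has infinite support, $E\not\equiv0$.

It remains to decide which measures of this shape satisfy (8). Each atom $\xi=q^{\bar a_j-1}$ with $\Re a_j=1$ satisfies (8) by itself, since $V(\xi)=0$ and $W(\xi/q)=W(q^{-a_j})=0$.

For the density $Ew$, the two sides of (8) are the Laurent expansions of the single meromorphic function $VEw$ near $|z|=1/q$ and near $|z|=1$. They agree if and only if $VEw$ is holomorphic in $1<|z|<1/q$. Now
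$$Vw=PP^\dagger\cdot D(qz)D^\#(z),$$
and $D(qz)D^\#(z)$ is holomorphic and zero-free in that annulus. The zeros of $PP^\dagger$ there are $q^{-a_j}$ and $q^{\bar a_j-1}$ with $\Re a_j<1$. This is the stated condition on the poles of $E$.

By Riemann–Roch, the elliptic functions with these poles form a space of dimension $\max(2N_<,1)$. The space is stable under $\#$, so its elements that are real on $\mathbb T$ form a real space of the same dimension. The constant $1$ is interior to the cone of nonnegative elements. Adding the atoms and fixing the total mass gives the stated dimension. ∎

## 3. Estimates uniform in ε

From now on $\mu=w\,d\theta/2\pi$, $\varepsilon\le\varepsilon_0\le1$ and $n\ge n_0$. Unless stated otherwise, constants depend only on the $a_j,b_j$. We write
$$z=e^{-t}\ \ (|\Im t|\le\pi),\qquad t=\varepsilon\lambda,\qquad x=n\varepsilon .$$

Choose $0<\kappa\le\frac1{10}$ such that $\Re a_j>5\kappa(1+|\Im a_j|)$ for all $j$, and likewise for the $b_j$. On the region $\Re\lambda\ge-5\kappa(1+|\Im\lambda|)$, the function $\gamma$ is holomorphic and zero-free. There Stirling's formula gives $\gamma(\lambda)\sim\lambda^s$ at infinity, so $|\gamma(\lambda)|\asymp(1+|\lambda|)^\sigma$.

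**Lemma 5.** *Let $\ell(t)=\log\frac{1-e^{-t}}t$, with $\ell(0)=0$. On the square $|\Re t|,|\Im t|\le4$,*
$$D(e^{-t})=\varepsilon^s\,\gamma(t/\varepsilon)\,e^{r(t)},$$
*where $r$ is holomorphic and $r=s\ell+O(\varepsilon)$.*

*Proof.* The product of the first $K$ factors of $D(e^{-t})$ is
$$\prod_j\frac{(a_j+\lambda)_K}{(b_j+\lambda)_K}\cdot\exp\sum_{k<K}\sum_j\big[\ell(t+\varepsilon k+\varepsilon a_j)-\ell(t+\varepsilon k+\varepsilon b_j)\big].$$
As $K\to\infty$, the first factor is asymptotic to $\gamma(\lambda)K^{-s}$.

On the half-strip $\Re t\ge-5$, $|\Im t|\le5$, we have $\ell''(t)=O((1+|t|)^{-2})$. By Taylor's formula, the $k$-th term of the sum is
$$-s\big[\ell(t+\varepsilon k+\varepsilon)-\ell(t+\varepsilon k)\big]+O\big(\varepsilon^2(1+\varepsilon k)^{-2}\big).$$
The main terms telescope and the errors sum to $O(\varepsilon)$. Finally $\ell(t+\varepsilon K)=-\log(\varepsilon K)+o(1)$. ∎

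Put $d(z)=\varepsilon+|1-z|$. Lemma 5 and Cauchy's estimate give
$$|D|\asymp d^{\,\sigma},\qquad |D'|\le Cd^{\,\sigma-1}\qquad(\tfrac12\le|z|\le1).\tag{12}$$
For $j=1,\dots,4$ define a neighbourhood of $\mathbb T$ by
$$\Lambda_j=\{e^{-t}:\ |\Re t|\le j\kappa(\varepsilon+|\Im t|)\}.$$
On $\Lambda_4$ both $D$ and $D^\#$ are holomorphic and zero-free, and $S=D/D^\#$ satisfies $|S|\asymp1$.

**Lemma 6.** *There is a polynomial $p$ of degree at most $n$ such that*
$$|pD-1|\le \frac{C}{1+n|1-z|}\qquad\text{on }\overline{\mathbb D}.$$

*Proof.* Fix an integer $l\ge0$ with $\nu=l+\sigma\ge0$, and let $f=1/((1-qz)^lD)$. Since $|1-qz|\asymp d$, (12) gives $|f|\asymp d^{-\nu}$ and $|f'|\le Cd^{-\nu-1}$ for $\frac12\le|z|\le1$.

Let $\varrho=1-1/n$ and $z\in\mathbb T$. Then $d(\varrho z)\asymp d_n(z):=d(z)+1/n$. Using the bound for $f$ when $nd\le1$ and the bound for $f'$ otherwise,
$$|f(\varrho z)-f(z)|\le C|f(z)|/(1+nd(z)).$$

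Let $K\ge0$ be a trigonometric polynomial of degree at most $n-l$ with
$$\int_{-\pi}^\pi K=1,\qquad \int_{-\pi}^\pi K(v)(1+n|v|)^{\nu+2}dv\le C.$$
A normalised high power of a Fejér kernel has these properties. Then $p_1(z)=\int_{-\pi}^\pi K(v)f(\varrho ze^{iv})\,dv$ is a polynomial of degree at most $n-l$. Since $d_n(z)\le(1+n|v|)\,d_n(ze^{iv})$,
$$|p_1(z)-f(\varrho z)|\le C\,d_n(z)^{-\nu-1}\int_{-\pi}^\pi K(v)\,|v|\,(1+n|v|)^{\nu+1}dv\le\frac{C|f(z)|}{1+nd(z)} .$$

For $p=(1-qz)^lp_1$ we have $pD=p_1/f$, so the estimate holds on $\mathbb T$. The maximum principle for $(1+n(1-z))(pD-1)$ extends it to the disc. ∎

Define the Jost functions $J^+=z^{-n}\Xi_n^+/D$ for $|z|\le1$ and $J^-=\Xi_n^-/D^\#$ for $|z|\ge1$. Then
$$\Phi_n=z^nJ^+/D^\#+J^-/D,\qquad\text{that is,}\qquad D\Phi_n=z^nSJ^++J^- .\tag{13}$$
This continues both $J^\pm$ holomorphically to $\Lambda_4$. From $w\phi_n^*=z^n(w\phi_n)^\#$ we get the symmetry $J_2^-=(J_1^+)^\#$, $J_1^-=(J_2^+)^\#$.

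The function
$$\det(J^+,J^-)=\det(J^+,D\Phi_n)=\det(z^{-n}D^\#\Phi_n,J^-)$$
is holomorphic on the Riemann sphere, so it equals its value $h_n$ at $0$. On $\mathbb T$ this reads $|J_1^+|^2-|J_2^+|^2=h_n$.

**Lemma 7.** *We have $1\le h_n\le1+C/n$. There is a constant $R\ge1$ such that, on the set $|t|\ge2R/n$, the functions $J^+$ and $D\Phi_n$ are $O(1)$ in $\overline{\mathbb D}$, and both $J^\pm$ are $O(1)$ in $\Lambda_3$.*

*Proof.* Norms are in $L^2(\mathbb T,d\theta/2\pi)$. If $g$ is holomorphic on $\overline{\mathbb D}$ and $g(0)=1$, then $\|g\|^2=1+\|g-1\|^2$. The polynomial $\phi_n^*$ minimises $\|D\varphi\|$ among polynomials $\varphi$ of degree at most $n$ with $\varphi(0)=1$. Taking $\varphi=p/p(0)$ from Lemma 6, where $p(0)=1+O(1/n)$, gives
$$h_n-1=\|D\phi_n^*-1\|^2\le C/n .$$

Let $[\cdot]_+$ be the projection onto nonnegative exponents. The first component of $pz^{-n}\Xi_n^-$ has only negative exponents, so
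$$pDJ_1^+=[\,pz^{-n}w\phi_n]_+=[\,pD\cdot\overline{D\phi_n^*}\,]_+ .$$
Since $pD$ is bounded, this gives $\|pDJ_1^+-1\|\le Cn^{-1/2}$.

On $\mathbb T$ we have $|\phi_n|=|\phi_n^*|$ and $|J_2^+|\le|J_1^+|$. So on $\mathbb T$ each component of $D\Phi_n$ and of $pDJ^+$ is bounded by $1$ plus a function of norm $O(n^{-1/2})$. By the Poisson formula and Cauchy–Schwarz, each is at most $1+C(n(1-|z|))^{-1/2}$ in $\mathbb D$.

Choose $R$, and then $n_0\ge10R$, so that $|pD|\ge\frac12$ in $\overline{\mathbb D}$ whenever $|t|\ge R/n$. On that set, $J^+$ and $D\Phi_n$ are
$$O\big(1+(n|\Re t|)^{-1/2}\big).\tag{14}$$
By (13) and the symmetry, both $J^\pm$ satisfy (14) on $\Lambda_4\cap\{|t|\ge R/n\}$.

A point of $\Lambda_3$ with $|t|\ge2R/n$ is the centre of a $t$-disc of radius $\kappa R/(2n)$ contained in this last set. The average of (14) over that disc is bounded, so the mean value inequality bounds $J^\pm$ at the centre. Then (13) bounds $D\Phi_n$ at such points of $\overline{\mathbb D}$. Outside $\Lambda_3$ we have $|\Re t|\ge c|t|$, so (14) is already bounded there. ∎

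Let $\Omega_+\ni0$ and $\Omega_-\ni\infty$ be the two components of the complement of $\Lambda_1$. Define a matrix by its columns:
$$M=\begin{cases}(J^+,\ D\Phi_n)&\text{in }\Omega_+,\\ (J^+,\ J^-)&\text{in }\Lambda_1,\\ (z^{-n}D^\#\Phi_n,\ J^-)&\text{in }\Omega_- .\end{cases}$$
Then $\det M=h_n$, $M_{11}=M_{22}^\#$ and $M_{21}=M_{12}^\#$. By (13), passing from $\Lambda_1$ to $\Omega_+$ or to $\Omega_-$ multiplies $M$ on the right by, respectively,
$$\begin{pmatrix}1&z^nS\\0&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}1&0\\(z^nS)^{-1}&1\end{pmatrix}.\tag{15}$$

**Lemma 8.** *We have $|\alpha_n|\le Ce^{-\kappa x}/n$. For $3R/n\le|t|\le1$,*
$$M=I+\frac1t\begin{pmatrix}h_n-1&\alpha_n\\-\bar\alpha_n&1-h_n\end{pmatrix}+H(t)+O(|nt|^{-2}),\tag{16}$$
*where $H$ is holomorphic and $O(1/n)$ in $|t|\le1$.*

*Proof.* Let $\chi$ be the function $\frac{\Re t}{\kappa(\varepsilon+|\Im t|)}-1$, truncated to $[0,1]$. Let $\psi$ be a cut-off that vanishes for $|t|\le2R/n$, equals $1$ for $|t|\ge3R/n$, and has gradient $O(n)$. Consider the Lipschitz function
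$$\mathbf g=\psi\,\big(\chi D\Phi_n+(1-\chi)J^-\big).$$
The function $\chi$ varies only in $\mathbb D\cap(\Lambda_2\setminus\Lambda_1)$. At points of this region with $\psi\ne0$, we have $\nabla\chi=O(n)$ and
$$D\Phi_n-J^-=z^nSJ^+=O(e^{-cn|t|}).$$
With Lemma 7, this shows that $\bar\partial\mathbf g$ has compact support and $|\bar\partial\mathbf g|\le Cne^{-cn|1-z|}$.

The Cauchy–Pompeiu formula gives
$$\mathbf g(z)=\binom0{h_n}+\frac1\pi\int\frac{\bar\partial\mathbf g(\xi)}{z-\xi}\,dA(\xi).$$
Insert $\frac1{z-\xi}=\frac1{z-1}+\frac{\xi-1}{(z-1)(z-\xi)}$. Rescale by $\xi=1+v/n$ and use $\int e^{-c|v|}\frac{|v|}{|v_0-v|}dA(v)\le C/|v_0|$. This gives
$$\mathbf g(z)=\binom0{h_n}+\frac{\mathbf v}{1-z}+O\big(n^{-2}|1-z|^{-2}\big),\qquad \mathbf v=O(1/n).$$
Since $\mathbf g(0)=(\alpha_n,1)^T$, we get $\mathbf v=(\alpha_n,1-h_n)^T+O(n^{-2})$. In particular $\alpha_n=O(1/n)$.

For $|t|\ge3R/n$, the second column of $M$ is $\mathbf g+O(e^{-cn|t|})$. Also $\frac1{1-z}-\frac1t$ is holomorphic in $|t|\le1$. This proves (16) for the second column, and the first follows by symmetry.

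It remains to prove the decay of $\alpha_n$ when $\kappa x\ge2R$. In that case $J^+=O(1)$ on all of $\partial\Omega_+$. Integrate the first component of (13) against $dz/z$ and use $J_1^-(\infty)=0$:
$$\alpha_n=\frac1{2\pi i}\oint_{\partial\Omega_+}z^nSJ_1^+\,\frac{dz}z .$$
On this contour $|z^n|=e^{-\kappa x-\kappa n|\Im t|}$, which gives the bound. ∎

## 4. Proof of Theorem 2

Put $\tilde\gamma(\lambda)=\overline{\gamma(-\bar\lambda)}$ and
$$\omega(t)=\varepsilon^{s-\bar s}\exp\big(r(t)-\overline{r(-\bar t)}\big).$$
The function $\omega$ is holomorphic in $|t|\le1$, with $|\omega|\asymp1$ and $|\omega(0)|=1$. By Lemma 5,
$$z^nS=\omega(t)\,e^{-x\lambda}\gamma(\lambda)/\tilde\gamma(\lambda).$$

Now treat $x$ as given and put $\varepsilon=x/n$. For $n\ge\max(n_0,x/\varepsilon_0)$ and $|\lambda|\le n/x$, define
$$M_n(x,\lambda)=\Delta^{-1}M(e^{-\varepsilon\lambda})\,\Delta,\qquad \Delta=\operatorname{diag}(\omega(\varepsilon\lambda),1).$$
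The jump contours of $M_n$ are $\Re\lambda=\pm\kappa(1+|\Im\lambda|)$. Its jumps are (15) with $z^nS$ replaced by $e^{-x\lambda}\gamma/\tilde\gamma$. So *neither the contours nor the jumps depend on $n$.*

By (16), for $3R/x\le|\lambda|\le n/x$,
$$M_n=I+\frac{Z_n}\lambda+H_n(\lambda)+O(|x\lambda|^{-2}),\qquad Z_n=\frac1\varepsilon\begin{pmatrix}h_n-1&\alpha_n/\omega(0)\\-\bar\alpha_n\omega(0)&1-h_n\end{pmatrix}.$$
Here $Z_n=O(1/x)$, and $H_n$ is holomorphic and $O(1/n)$ in $|\lambda|\le n/x$.

Let $n'\ge n$. The ratio $\mathcal R=M_nM_{n'}^{-1}$ has no jumps, so it is holomorphic in $|\lambda|\le n/x$. On the boundary circle,
$$\mathcal R=I+\frac{Z_n-Z_{n'}}\lambda+H_n-H_{n'}+O(n^{-2}).$$
Cauchy's theorem $\oint\mathcal R\,d\lambda=0$ and the maximum principle give
$$Z_n-Z_{n'}=O\Big(\frac1{nx}\Big),\qquad \mathcal R^{\pm1}=I+O(1/n)\quad\text{for }|\lambda|\le n/x .$$

Hence $Z_n$ and $M_n$ converge locally uniformly as $n\to\infty$. Each is continuous in $x$, so the limits are too. Denote the limits by
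$$Z(x)=\begin{pmatrix}\eta(x)&u(x)\\-\bar u(x)&-\eta(x)\end{pmatrix},\qquad \mathcal M(x,\lambda).$$
Then $\det\mathcal M=1$, $Z=O(1/x)$, and
$$M_n=(I+O(1/n))\,\mathcal M\ \ \ (|\lambda|\le n/x),\qquad \mathcal M=I+\frac Z\lambda+O(|x\lambda|^{-2})\ \ \ (|\lambda|\ge3R/x).\tag{17}$$

Lemma 8 gives $|u|\le Ce^{-\kappa x}/x$. The bound $Z_n-Z=O(1/(nx))$ gives
$$\alpha_n=\omega(0)\,\varepsilon u(n\varepsilon)+O(n^{-2}),\qquad \log h_n=\varepsilon\eta(n\varepsilon)+O(n^{-2}).\tag{18}$$
We have $\omega(0)=\varepsilon^{s-\bar s}(1+O(\varepsilon))$ and $\varepsilon^2|u(x)|\le Cn^{-2}xe^{-\kappa x}$. The first estimate in (3) follows.

Since $h_k\to1$,
$$\log h_n=-\sum_{k>n}\log(1-|\alpha_k|^2)=\varepsilon^2\sum_{k>n}|u(k\varepsilon)|^2+O(n^{-2}).$$
Letting $n\to\infty$ with $x$ fixed gives $\eta(x)=\int_x^\infty|u|^2$. So $\eta$ is nonincreasing and $\eta=\partial_x\log\tau$. Finally, by (18),
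$$\log\frac{T_n}{T_\infty}=-\sum_{k\ge n}\log h_k=-\varepsilon\sum_{k\ge n}\eta(k\varepsilon)+O(1/n).$$
By monotonicity, the Riemann sum differs from $\int_x^\infty\eta=-\log\tau(x)$ by at most $\varepsilon\eta(x)=O(1/n)$. ∎

**Remark.** The product form of $D$ was used here only through Lemma 5 and the bounds on $\gamma$ before it. These also hold for $D=(1-qz)^s$, with $\gamma=(1+\lambda)^s$ and $r(t)=s\ell(t+\varepsilon)$. So (3) holds for this symbol of [CIK] as well, for every complex $s$.

## 5. Proof of Theorem 3

In this section, estimates in $\varepsilon$ are locally uniform in $x=n\varepsilon\in(0,\infty)$ and in $\lambda$. Put $\Delta_0=\operatorname{diag}(\varepsilon^{s-\bar s},1)$, so that $\Delta=\Delta_0(I+O(\varepsilon))$.

**(a)** In $\Omega_+$ we have $Y_n=M\operatorname{diag}(D,1/D)$. Since $D(qz)=D(z)Q(z)/P(z)$, equation (11) becomes
$$A_n(z)=M(qz)\operatorname{diag}(q^nQQ^\dagger,\,PP^\dagger)\,M(z)^{-1}.$$
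At $z=q^{\lambda-1/2}$ we have $PP^\dagger=(-\varepsilon^2)^N(p_a(\lambda)+O(\varepsilon))$, and similarly for $Q$. Define the rescaled Lax matrix
$$L_n(\lambda)=(-\varepsilon^2)^{-N}\Delta_0^{-1}A_n(q^{\lambda-1/2})\Delta_0 .$$
By (17), for real $\lambda\ge1$ we have $L_n=L+O(\varepsilon)$, where
$$L(x,\lambda)=\mathcal M(x,\lambda+\tfrac12)\operatorname{diag}(y\,p_b,\,p_a)\,\mathcal M(x,\lambda-\tfrac12)^{-1}.\tag{19}$$

The matrix $q^{N\lambda}L_n$ is a polynomial of degree at most $2N$ in $(1-q^\lambda)/\varepsilon=\lambda+O(\varepsilon)$. Interpolation at $2N+1$ points shows that $L$ is a polynomial in $\lambda$ with coefficients continuous in $x$, and that $L_n=L+O(\varepsilon)$ for all $\lambda\in\mathbb C$. Equations (17) and (19) give (4) and the determinant. The symmetry of $A_n$ becomes $\overline{L(x,-\bar\lambda)}^{\,T}=\Sigma L(x,\lambda)\Sigma$.

By (3),
$$\Delta_0^{-1}B_n(q^\lambda)\Delta_0=I+\varepsilon\,\mathcal U(x+\varepsilon,\lambda)+O(\varepsilon^2).\tag{20}$$
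So (1) gives
$$L_{n+1}-L_n=\varepsilon\big[\mathcal U(x,\lambda+\tfrac12)L-L\,\mathcal U(x,\lambda-\tfrac12)\big]+o(\varepsilon).$$
Summing over $n$ and letting $\varepsilon\to0$ gives the integrated form of (5). By (4), $u$ and $\bar u$ are coefficients of $L$ divided by $1-y$. So (5) is a closed system with analytic right-hand side on $x>0$, and its solution is analytic.

**(b)** By (13) and Lemma 5,
$$\varepsilon^se^{r(t)}\Delta^{-1}\Phi_n=M_n\mathbf k,\qquad \mathbf k=\big(e^{-x\lambda}/\tilde\gamma(\lambda),\ 1/\gamma(\lambda)\big)^T .$$
Here the first entry of $\mathbf k$ is replaced by $0$ in $\Omega_+$, and the second by $0$ in $\Omega_-$. Hence the limit $\Phi=\mathcal M\mathbf k$ exists locally uniformly, and it is entire in $\lambda$. Equation (20) gives $\partial_x\Phi=\mathcal U\Phi$. Equation (17) gives the asymptotics as $x\to\infty$.

Let $x\le1$. On $|\lambda|=3R/x$ we have $\mathcal M=O(1)$ and $\mathbf k=O(x^\sigma)$. The maximum principle and the Schwarz lemma then give, for fixed $\lambda$ and $x\to0$,
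$$\Phi(x,\lambda)=O(x^\sigma),\qquad \Phi(x,\lambda)-\Phi(x,0)=O(x^{\sigma+1}).$$
So $\det(\Phi(x,\lambda),\Phi(x,0))=O(x^{2\sigma+1})$. Both claims for $\sigma>-\frac12$ follow.

**(c)** Write $a=a_1$ and $b=b_1$. By (4) and the symmetry,
$$L=\begin{pmatrix}y\,p_b+f&(1-y)u\lambda+v\\(1-y)\bar u\lambda-\bar v&p_a+g\end{pmatrix},$$
where $f,g$ are real functions of $x$ and $v$ is a complex one. The coefficients of $\lambda^2,\lambda,1$ in $\det L=y\,p_ap_b$ give
$$\begin{aligned}(1-y)^2|u|^2&=f+yg,\\ (1-y)\,\Im(\bar uv)&=f\,\Im a+yg\,\Im b,\\ |v|^2&=f\,|a-\tfrac12|^2+yg\,|b-\tfrac12|^2-fg .\end{aligned}\tag{21}$$
The trace and the $(2,2)$ entry of (5) give
$$\partial_x(f+g)=-f,\qquad \partial_xg=2\Re(\bar uv).$$

It follows that $\partial_x\frac{f+g}{1-y}=-\frac{f+yg}{(1-y)^2}=-|u|^2$. By (17) and (19), $f,g\to0$ as $x\to\infty$. Hence $f+g=(1-y)\eta=\zeta$. Since $\partial_x=-y\partial_y$, we obtain
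$$f=yX,\qquad g=Y,\qquad 2\Re(\bar uv)=y^2\zeta_{yy}.$$
Substitute these and (21) into $(\Re\,\bar uv)^2+(\Im\,\bar uv)^2=|u|^2|v|^2$. The result is
$$\tfrac14\big(y(1-y)\zeta_{yy}\big)^2+(X\Im a+Y\Im b)^2=(X+Y)\big(|a-\tfrac12|^2X+|b-\tfrac12|^2Y-XY\big).$$
Expanding gives (6). ∎

## 6. Proof of Theorem 4

Because (3) is uniform, we may let $\varepsilon\to0$ with $n$ fixed, and let $n\to\infty$ afterwards.

**The constant $T_\infty$.** We have $\log D=-\sum_{k\ge1}g(k\varepsilon)z^k/k$, where
$$g(x)=\frac{\sum_j(e^{-a_jx}-e^{-b_jx})}{1-e^{-x}},\qquad g(0)=s .$$
The strong Szegő theorem [Si, Ch. 6] gives $\log T_\infty=\sum_k|g(k\varepsilon)|^2/k$. Subtracting $|s|^2\sum_ke^{-k\varepsilon}/k$ leaves a Riemann sum, so
$$\log T_\infty=-|s|^2\log\varepsilon+\mathcal I+o(1),\qquad \mathcal I=\int_0^\infty\big(|g(x)|^2-|s|^2e^{-x}\big)\frac{dx}x .\tag{22}$$

Write $|g|^2=\sum\pm e^{-\beta x}/(1-e^{-x})^2$. Here $\beta$ runs over $a_j+\bar a_l$ and $b_j+\bar b_l$ with sign $+$, and over $a_j+\bar b_l$ and $b_j+\bar a_l$ with sign $-$. Let $\zeta_2(p,\beta)=\sum_{k\ge0}(k+1)(k+\beta)^{-p}$ be Barnes' double zeta function. Then
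$$\int_0^\infty x^{p-1}\big(|g|^2-|s|^2e^{-x}\big)dx=\Gamma(p)\Big(\sum\pm\zeta_2(p,\beta)-|s|^2\Big).$$
This holds for $\Re p>2$, and by continuation for $\Re p>-1$. Hence $\mathcal I=\sum\pm\partial_p\zeta_2(0,\beta)$.

Now use the classical formula
$$\partial_p\zeta_2(0,\beta)=-\log G(\beta)+\tfrac\beta2\log2\pi+\text{const}.$$
Since $\sum\pm1=\sum\pm\beta=0$, the number $e^{-\mathcal I}$ is the double product in Theorem 4.

**The determinant $T_n$ for fixed $n>m$.** $T_n$ is the Gram determinant of the vectors $(1-z)^jD$, $0\le j<n$, in $L^2(\mathbb T,d\theta/2\pi)$.

For $j\ge m$, these vectors converge in norm to $(1-z)^{s+j}$, by Lemma 5, (12) and dominated convergence. The Gram determinant of these limits is the Toeplitz determinant $T^{(\rho)}_{n-m}$ of the symbol $|(1-z)^\rho|^2$.

For $j<m$, put $z=e^{-i\varepsilon k}$ with $|k|\le\pi/\varepsilon$. Lemma 5 gives
$$f_j:=i^{-j}\varepsilon^{-s-j-1/2}(1-z)^jD=\varepsilon^{-1/2}k^j\gamma(ik)\big(1+O(\varepsilon+\varepsilon|k|)\big).$$
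For $j,l<m$ we have $2\sigma+j+l\le-1$. Equality occurs only when $j=l=m-1$ and $\Re\rho=\frac12$. When the inequality is strict, dominated convergence gives
$$\langle f_j,f_l\rangle\to\frac1{2\pi}\int_{\mathbb R}k^{j+l}|\gamma(ik)|^2dk.$$
In the case of equality, $\|f_{m-1}\|^2$ differs by $O(1)$ from the last entry of the matrix defining $\mathcal H_m(\varepsilon)$. That entry grows like a positive multiple of $\log(1/\varepsilon)$.

In both cases, the Gram determinant of $f_0,\dots,f_{m-1}$ is asymptotic to $\mathcal H_m(\varepsilon)$, and hence to $\mathcal H_m(n\varepsilon)$. The Gram matrix of the unit vectors $f_j/\|f_j\|$ has a positive definite limit.

These unit vectors tend to $0$ uniformly away from $z=1$, so they tend to $0$ weakly. They are therefore asymptotically orthogonal to the vectors with $j\ge m$. Hence
$$T_n\sim\varepsilon^{2m\sigma+m^2}\,\mathcal H_m(n\varepsilon)\,T^{(\rho)}_{n-m}\qquad(\varepsilon\to0).\tag{23}$$

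**Conclusion.** We have $|s|^2+2m\sigma+m^2=|\rho|^2$. Put $\varepsilon=x/n$ in (3), (22) and (23). Then every limit point of $\tau(x)/(\mathcal H_m(x)x^{|\rho|^2})$ as $x\to0$ equals
$$e^{O(1/n)}\,e^{-\mathcal I}\,n^{-|\rho|^2}\,T^{(\rho)}_{n-m}.$$
For $\Re\rho>-\frac12$, the pure Fisher–Hartwig determinant satisfies [BS]
$$T_n^{(\rho)}\sim\frac{|G(1+\rho)|^2}{G(1+2\Re\rho)}\,n^{|\rho|^2}\qquad(n\to\infty).$$
Letting $n\to\infty$ completes the proof. ∎
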